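\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^d_\circ}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Primitive point packing via balanced sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deza and Pournin have computed the largest diameter of a lattice zonotope in the hypercube $[0,k]^d$ for all $d$ and $k$, by solving a packing problem for primitive lattice points. We give a short, self-contained proof of their theorem, including the explicit list of the exceptional values of $k$. The problem is reduced to a question that does not involve $k$: for which $m$ are there $m$ primitive points of a given $1$-norm that weigh on the $d$ coordinates as evenly as possible? That question is answered by an exchange argument, and by assembling pairs of points with at most one triple.
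\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

The diameter of a polytope, that is, of its vertex-edge graph, has long been studied in connection with the simplex method. When the vertices have integer coordinates, it is natural to bound it in terms of a hypercube $[0,k]^d$ that contains them. The largest diameter is then $d$ for $k=1$ \cite{Naddef}, it is $\lfloor3d/2\rfloor$ for $k=2$ \cite{DelPiaMichini}, and it never exceeds $kd$ \cite{KleinschmidtOnn}. Deza, Manoussakis, and Onn \cite{DMO} obtained lower bounds from zonotopes, the Minkowski sums of line segments, and conjectured that zonotopes are extremal.

In the plane, the question is about convex lattice polygons in a square \cite{AZ95,Thiele}, and exact formulas are known for the smallest square that contains such a polygon with a given number of vertices \cite{AZ93,MAZ}. In arbitrary dimension, Deza, Pournin, and Sukegawa \cite{DPS} found the largest diameter of a lattice zonotope in $[0,k]^d$ for infinitely many $k$. Deza and Pournin \cite{DP} then found it for every $k$. The purpose of this article is to give a simpler proof of the latter result.

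Fix an integer $d\geq2$. A point of $\mathbb{Z}^d$ is \emph{primitive} if the greatest common divisor of its coordinates is $1$. As in \cite{DP}, let $\PP$ be the set of the primitive points with a positive first non-zero coordinate. The \emph{loads} of a finite subset $\cX$ of $\PP$ are the $d$ integers
$$
\ell_i(\cX)=\sum_{x\in\cX}|x_i|,
$$
and $\kappa(\cX)$ is the largest of them. The points of $\cX$ generate a zonotope of diameter $|\cX|$ whose widths along the coordinate axes are these loads. Accordingly, the largest diameter of a lattice zonotope in $[0,k]^d$ is (see \cite{DP,DPS})
$$
\delta_z(d,k)=\max\left\{|\cX|:\cX\subset\PP,\ \kappa(\cX)\leq k\right\}.
$$

Let $\cS_p$ and $\cB_p$ be the sets of the points in $\PP$ whose $1$-norm is exactly $p$ and at most $p$, respectively. Write
$$
N_p=|\cS_p|\qquad\mbox{and}\qquad K_p=\kappa(\cB_p),
$$
so that $\cB_0$ is empty and $K_0=0$. Let $k\mapsto\lambda(d,k)$ be the piecewise-linear function whose graph joins the successive points $(K_p,|\cB_p|)$.

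We call a pair of integers $(p,m)$ with $0\leq m\leq N_p$ \emph{exceptional} when $p=qd$ for an integer $q\geq2$ and either
\begin{itemize}
\item[(i)] $m$ is equal to $1$ or to $N_p-1$, or
\item[(ii)] $d=2$, $q$ is even, and $m$ is odd.
\end{itemize}
Finally, set
$$
\EE=\left\{K_{p-1}+\frac{mp}{d}:(p,m)\mbox{ is exceptional}\right\}.
$$
The following is Theorem 1.2 of \cite{DP}, together with the description of $\EE$ obtained there. References to \cite{DP} follow the numbering of its arXiv version.

\begin{thm}[Deza and Pournin]\label{thm.main}
For every positive integer $k$,
$$
\delta_z(d,k)=
\begin{cases}
\lfloor\lambda(d,k)\rfloor & \mbox{if }k\notin\EE,\\
\lfloor\lambda(d,k)\rfloor-1 & \mbox{if }k\in\EE.
\end{cases}
$$
Moreover, $\EE$ is infinite and
$$
\lim_{k\to\infty}\frac{|\EE\cap[1,k]|}{k^{1/(d-1)}}=0.
$$
\end{thm}

The original proof occupies thirteen lemmas and propositions. Its constructions depend on the position of $k$ between $K_{p-1}$ and $K_p$, and the plane requires a section of its own. We remove $k$ from the constructions altogether. Call a set \emph{balanced} when any two of its loads differ by at most $1$.

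\begin{thm}\label{thm.balanced}
Let $p\geq1$ and $0\leq m\leq N_p$. The set $\cS_p$ has a balanced subset of cardinality $m$ if and only if $(p,m)$ is not exceptional.
\end{thm}

Theorem \ref{thm.main} follows from this by one argument that is the same in all dimensions: when no balanced set of $m$ points exists, one of $m-1$ points does, and we add to it a point of $1$-norm $p+1$ if there is room. This replaces all the constructions made in \cite{DP} for the values of $k$ near $K_{p-1}$, near $K_p$, and near the exceptions. In the proof of Theorem \ref{thm.balanced}, the families of shifted points of \cite{DP} are replaced by an exchange argument and by a remark on pairs and triples.

Several ingredients come from earlier work. Bounding $|\cX|$ by averaging the loads is the method of \cite{DPS,DP}. We take from \cite{DP} the two obstructions in Lemma \ref{lem.obstruction}, the idea of completing a small reserve of points with orbits of the cyclic shift, and the particular points used in Lemma \ref{lem.pairs}. The additional point of $1$-norm $p+1$ occurs, for one planar case, in \cite[Proposition 5.2]{DP}. The exchange in Lemma \ref{lem.exchange} is the standard way to produce an almost regular uniform hypergraph with a given number of edges, whose existence is also a special case of Baranyai's theorem \cite{Baranyai}. All of this is proven here, and no result from these articles is assumed in the proofs of Theorems \ref{thm.main} and \ref{thm.balanced}.

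Section \ref{sec.sym} collects elementary properties of the sets $\cS_p$. The upper bound and the obstructions are in Section \ref{sec.upper}, and the balanced sets are built in Section \ref{sec.balanced}. Theorem \ref{thm.main} is proven in Section \ref{sec.main}. As a complement, we give the exact growth rate of $\EE$ in Section \ref{sec.asymp}.

\section{Primitive points on the boundary of a cross-polytope}\label{sec.sym}

From now on, we identify opposite primitive points, which has no effect on the loads. The permutations of the coordinates then act on each $\cS_p$. A set is called \emph{invariant} when it is preserved by the cyclic shift $(x_1,\ldots,x_d)\mapsto(x_d,x_1,\ldots,x_{d-1})$, and by an \emph{orbit} we mean an orbit of that shift. An orbit has at most $d$ points.

We will use the following two observations throughout.
\begin{itemize}
\item[(A)] The loads of a finite invariant set are all equal. Hence, a balanced set remains balanced when a finite invariant set disjoint from it is added.
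\item[(B)] The loads of a set of $m$ points from $\cS_p$ sum to $mp$. If that set is balanced, then its largest load is $\lceil mp/d\rceil$. If in addition $d$ divides $p$, then all its loads are equal to $mp/d$.
\end{itemize}

In particular, every load of $\cB_p$ is $K_p$, and $K_p-K_{p-1}=pN_p/d$. This difference is positive because $\cS_p$ contains $(1,p-1,0,\ldots,0)$. Therefore, every positive integer $k$ satisfies $K_{p-1}\leq k<K_p$ for a unique $p$, and then
\begin{equation}\label{eq.lambda}
\lambda(d,k)=|\cB_{p-1}|+\frac{d}{p}\,(k-K_{p-1}).
\end{equation}

The value of $N_p$ plays no role in our proofs, but it makes Theorem \ref{thm.main} explicit, and we recall how it is obtained in \cite[Section 2]{DP}. Up to sign, there are $2^{j-1}\binom{d}{j}\binom{n-1}{j-1}$ lattice points of $1$-norm $n$ with exactly $j$ non-zero coordinates. Each is a multiple of a unique point of $\PP$, whose $1$-norm divides $n$. M\"obius inversion gives
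$$
N_p=\sum_{n|p}\mu\!\left(\frac{p}{n}\right)\sum_{j=1}^d2^{j-1}\binom{d}{j}\binom{n-1}{j-1},
$$
while $|\cB_p|=\sum_{i\leq p}N_i$ and $K_p=\frac1d\sum_{i\leq p}iN_i$. Expanding the last binomial coefficient in powers of $n$ yields the expression of \cite{DP} in terms of Stirling numbers and Jordan totients. For instance, $\EE$ begins with $11$, $15$, $40$, $46$ when $d=2$, and with $135$, $227$ when $d=3$.

\section{An upper bound and two obstructions}\label{sec.upper}

The upper bound and its equality case are both read from one chain of inequalities.

\begin{lem}\label{lem.upper}
Let $K_{p-1}\leq k<K_p$. If a subset $\cX$ of $\PP$ satisfies $\kappa(\cX)\leq k$, then $|\cX|\leq\lambda(d,k)$. If equality holds, then $\cS_p$ has a balanced subset of cardinality $\lambda(d,k)-|\cB_{p-1}|$.
\end{lem}
\begin{proof}
The $1$-norms of the points in $\cX$ sum to at most $dk$. Moreover, $p-\|x\|_1$ is positive on $\cB_{p-1}$, zero on $\cS_p$, and negative on the rest of $\PP$. Hence,
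$$
p|\cX|-dk\leq\sum_{x\in\cX}(p-\|x\|_1)\leq\sum_{x\in\cB_{p-1}}(p-\|x\|_1)=p|\cB_{p-1}|-dK_{p-1}.
$$
By \eqref{eq.lambda}, this says that $|\cX|\leq\lambda(d,k)$. In case of equality, every load of $\cX$ is $k$ and $\cB_{p-1}\subset\cX\subset\cB_p$. Then $\cX\setminus\cB_{p-1}$ is a subset of $\cS_p$ whose loads are all equal to $k-K_{p-1}$.
\end{proof}

The next lemma is one direction of Theorem \ref{thm.balanced}.

\begin{lem}\label{lem.obstruction}
If $(p,m)$ is exceptional, then $\cS_p$ has no balanced subset of cardinality $m$.
\end{lem}
\begin{proof}
Let $p=qd$ with $q\geq2$. By (B), every load of a balanced set of $m$ points from $\cS_p$ is $mq$. If $m=1$, the only point of that set has all its coordinates equal to $\pm q$, and is not primitive. If $m=N_p-1$, the same is true of the only point in its complement within $\cS_p$.

Now let $d=2$ and let $q$ be even. The two coordinates of a point in $\cS_p$ are coprime and have the same parity, so they are odd. Thus, the loads of a set of $m$ such points have the parity of $m$. As $mq$ is even, $m$ must be even.
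\end{proof}

\section{Balanced sets of primitive points}\label{sec.balanced}

We turn to the other direction of Theorem \ref{thm.balanced}. It is enough to find balanced subsets within a small invariant part of $\cS_p$.

\begin{lem}\label{lem.extend}
Let $s$ be a non-negative integer and $\cA$ an invariant subset of $\cS_p$ with $|\cA|\geq d+2s-1$. If $\cA$ has balanced subsets of all cardinalities from $s$ to $|\cA|-s$, then $\cS_p$ has balanced subsets of all cardinalities from $s$ to $N_p-s$.
\end{lem}
\begin{proof}
Let $\cO$ be an orbit in $\cS_p\setminus\cA$. By (A), adding $\cO$ to the balanced subsets of $\cA$ provides balanced sets of all cardinalities from $s+|\cO|$ to $|\cA|+|\cO|-s$. Since
$$
s+|\cO|\leq s+d\leq|\cA|-s+1,
$$
there is no gap between this range and the original one. Hence, $\cA\cup\cO$ satisfies the hypotheses on $\cA$. Adding the orbits one at a time, we reach $\cS_p$.
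\end{proof}

We first treat the values of $p$ that belong to no exceptional pair.

\begin{lem}\label{lem.exchange}
If $d$ does not divide $p$, or if $p=d$, then $\cS_p$ has balanced subsets of all cardinalities from $0$ to $N_p$.
\end{lem}
\begin{proof}
Let $\cA$ be the set of the points $x$ in $\cS_p$ such that $|x_i|-|x_j|\in\{-1,0,1\}$ for all $i$ and $j$. It is preserved by every permutation of the coordinates. If $p=qd+r$ with $0<r<d$, then $\cA$ contains the $\binom{d}{r}$ points with $r$ coordinates equal to $q+1$ and the others to $q$. If $p=d$, then it contains the $2^{d-1}$ points $(1,\pm1,\ldots,\pm1)$. In both cases, $|\cA|\geq d$. By Lemma \ref{lem.extend} with $s=0$, we only need to find a balanced subset of $\cA$ of any given cardinality $m\leq|\cA|$.

Among the subsets of $m$ points from $\cA$, choose one, $\cY$, for which the sum of the squares of the loads is least. Suppose that $\ell_i(\cY)\geq\ell_j(\cY)+2$. Then $\cY$ has more points with $|x_i|-|x_j|=1$ than points with $|x_i|-|x_j|=-1$. Transposing the coordinates $i$ and $j$ sends the points of the first kind injectively to points of the second kind, so one of them is sent to a point of $\cA\setminus\cY$. Replace it in $\cY$ by its image. This lowers $\ell_i$ by $1$, raises $\ell_j$ by $1$, and leaves the other loads unchanged. The sum of the squares decreases, a contradiction. Hence, $\cY$ is balanced.
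\end{proof}

This argument is indifferent to the common divisors of $d$ and $r$. By contrast, the shifts by multiples of $r$ used for this case in the arXiv version of \cite{DP} produce only $d/\gcd(d,r)$ distinct points.

For the remaining values of $p$, pairs and a single triple suffice.

\begin{lem}\label{lem.pairs}
Let $p=qd$ with $q\geq2$, and let $0\leq m\leq N_p$. If $(p,m)$ is not exceptional, then $\cS_p$ has a balanced subset of cardinality $m$. Moreover, $N_p$ is at least $6$ when $d\geq3$, and even when $d=2$.
\end{lem}
\begin{proof}
By (B), a disjoint union of balanced subsets of $\cS_p$ is balanced. Suppose that a subset $\cA$ of $\cS_p$ is partitioned into balanced pairs. Unions of these pairs provide every even cardinality from $0$ to $|\cA|$. If $\cA$ also contains a balanced triple, then that triple meets at most three of the pairs, and adding other pairs to it provides every odd cardinality from $3$ to $|\cA|-3$.

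When $d\geq3$, take for $\cA$ the invariant set formed by the $d(d-1)$ points
$$
a_{ij}=(q,\ldots,q)+e_i-e_j,\qquad i\neq j,
$$
where $e_1,\ldots,e_d$ is the standard basis. They are primitive because both $q$ and $q+1$ occur among their coordinates. In particular, $N_p\geq6$. The pairs $\{a_{ij},a_{ji}\}$ and the triple $\{a_{12},a_{23},a_{31}\}$ are balanced, so $\cA$ has balanced subsets of all cardinalities from $2$ to $|\cA|-2$. As $d(d-1)\geq d+3$, Lemma \ref{lem.extend} with $s=2$ provides every cardinality from $2$ to $N_p-2$. The empty set and $\cS_p$ provide $0$ and $N_p$.

When $d=2$, take $\cA=\cS_p$. No point of $\cS_p$ satisfies $|x_1|=|x_2|$, so the orbits partition $\cS_p$ into balanced pairs. Thus $N_p$ is even and every even $m$ is obtained. If $m$ is odd and $(p,m)$ is not exceptional, then $q$ is odd and $3\leq m\leq N_p-3$. As $\cS_6$ consists of the four points $(1,\pm5)$ and $(5,\pm1)$, this forces $q\geq5$. The points
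$$
(q-2,\,q+2),\qquad(q-2,\,-q-2),\qquad(q+4,\,q-4)
$$
are then primitive, since their coordinates are odd and have absolute values that differ by $4$ or $8$. They form a triple in $\cS_p$ whose two loads are $3q$, as required.
\end{proof}

Lemmas \ref{lem.obstruction}, \ref{lem.exchange}, and \ref{lem.pairs} prove Theorem \ref{thm.balanced}. By the last sentence of Lemma \ref{lem.pairs}, an exceptional pair $(p,m)$ has $m$ odd and $N_p$ even when $d=2$, and it has $m\in\{1,N_p-1\}$ and $N_p\geq6$ when $d\geq3$. In both cases, we obtain the following.
\begin{itemize}
\item[(C)] If $(p,m)$ is exceptional, then $0<m<N_p$ and $(p,m-1)$ is not exceptional.
\end{itemize}

\section{The value of $\delta_z(d,k)$}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $K_{p-1}\leq k<K_p$, and let $m$ be the largest integer such that $K_{p-1}+mp/d\leq k$. Then $0\leq m<N_p$ and, by \eqref{eq.lambda} and Lemma \ref{lem.upper},
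$$
\delta_z(d,k)\leq\lfloor\lambda(d,k)\rfloor=|\cB_{p-1}|+m.
$$
By (C), the elements of $\EE$ that arise from a given $p$ lie strictly between $K_{p-1}$ and $K_p$. Hence, $k\in\EE$ if and only if $(p,m)$ is exceptional and $k=K_{p-1}+mp/d$.

If $(p,m)$ is not exceptional, add to $\cB_{p-1}$ a balanced set of $m$ points from $\cS_p$. By (B), the largest load of the resulting set is $K_{p-1}+\lceil mp/d\rceil$. This is at most $k$, so $\delta_z(d,k)=\lfloor\lambda(d,k)\rfloor$.

If $(p,m)$ is exceptional, write $p=qd$. By (C) and Theorem \ref{thm.balanced}, we can add to $\cB_{p-1}$ a balanced set of $m-1$ points from $\cS_p$. The resulting set $\cX$ has $\lfloor\lambda(d,k)\rfloor-1$ points, and all its loads are $K_{p-1}+(m-1)q$. If $k>K_{p-1}+mq$, then there is room to add to $\cX$ the primitive point
$$
(q+1,q,\ldots,q),
$$
which is not in $\cX$ because its $1$-norm is $p+1$. Again, $\delta_z(d,k)=\lfloor\lambda(d,k)\rfloor$. Otherwise, $k\in\EE$ and $\lambda(d,k)=|\cB_{p-1}|+m$. As $\cS_p$ has no balanced subset of cardinality $m$, equality is impossible in Lemma \ref{lem.upper}. Hence, $\cX$ is optimal and $\delta_z(d,k)=\lfloor\lambda(d,k)\rfloor-1$.

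It remains to count the exceptions. The set $\EE$ is infinite since it contains $K_{qd-1}+q$ for every $q\geq2$. When $d=2$, each $p$ contributes finitely many elements to $\EE$, and each of these is at distance at least $p/2$ from the next element of $\EE$. The gaps in $\EE$ therefore tend to infinity, and $|\EE\cap[1,k]|=o(k)$.

When $d\geq3$, consider the points with first coordinate $1$ and other coordinates in $\{1,\ldots,t\}$. They belong to $\cB_{dt}$ and their second coordinates sum to $t^{d-1}(t+1)/2$, so $K_{dt}\geq t^d/2$. If $p=qd$ contributes an element to $\EE\cap[1,k]$, then $K_{d(q-1)}\leq K_{p-1}<k$, and therefore $1\leq q-1<(2k)^{1/d}$. As each such $p$ contributes at most two elements,
$$
|\EE\cap[1,k]|\leq2(2k)^{1/d}=o\big(k^{1/(d-1)}\big).\qedhere
$$
\end{proof}

\section{Asymptotics of the exceptional set}\label{sec.asymp}

The proof of Theorem \ref{thm.main} is complete, and it did not use the density of the primitive points. With that information, the last estimate can be made sharp. According to \cite[Theorem 4.2]{DPS}, when $d$ is fixed and $p$ goes to infinity,
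\begin{equation}\label{eq.Kp}
K_p\sim\frac{2^{d-1}}{(d+1)!\,\zeta(d)}\,p^{d+1},
\end{equation}
where $\zeta$ is the Riemann zeta function. The case $d\geq3$ below is \cite[Lemma 4.4]{DP}.

\begin{prop}
When $k$ goes to infinity,
$$
|\EE\cap[1,k]|\sim
\begin{cases}
\dfrac1d\big[4(d+1)!\,\zeta(d)\,k\big]^{1/(d+1)} & \mbox{if }d\geq3,\\[2ex]
\dfrac12\left(\dfrac{k}{2\pi}\right)^{2/3} & \mbox{if }d=2.
\end{cases}
$$
\end{prop}
\begin{proof}
Let $K_{p-1}\leq k<K_p$. By \eqref{eq.Kp}, $k\sim K_p$. When $d\geq3$, we have $|\EE\cap[1,k]|=2p/d+O(1)$, and the result follows from \eqref{eq.Kp}.

When $d=2$, we have $N_i=2\varphi(i)$, where $\varphi$ is Euler's totient function. Hence, $|\EE\cap[1,k]|$ is, up to $O(p)$, the sum of $\varphi(i)$ over the multiples $i$ of $4$ in $[1,p]$. Let $\Phi(x)$ be the sum of $\varphi(i)$ over all $i\leq x$, and $\Psi(x)$ the same sum restricted to even $i$. It is classical that $\Phi(x)\sim3x^2/\pi^2$ \cite[Theorem 330]{HardyWright}. As $\varphi(2i)$ is $\varphi(i)$ for odd $i$ and $2\varphi(i)$ for even $i$, we have $\Psi(x)=\Phi(x/2)+\Psi(x/2)$. Iterating, and using $\Phi(x)\leq x^2$ to bound the tail of the series, gives
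$$
\Psi(x)=\sum_{j\geq1}\Phi(x/2^j)\sim\frac{x^2}{\pi^2}.
$$
The sum over the multiples of $4$ is $2\Psi(p/2)\sim p^2/(2\pi^2)$. Since $k\sim2p^3/\pi^2$ by \eqref{eq.Kp}, the result follows.
\end{proof}

\end{document}
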